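\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\boxplus}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity of finite free entropy]{Contractions of zeros and
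Shannon's monotonicity problem for finite free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entropy of a hyperbolic polynomial of degree $n$, that is,
its normalized logarithmic discriminant, is nondecreasing at every step of the
finite free central limit theorem. More generally, we extend the finite free
Stam and entropy power inequalities to arbitrary fractional packings of the
summands. We also show that the $t$-th convolution power preserves
hyperbolicity if and only if $t$ is a nonnegative integer or $t\ge n-2$, and we
find the exact worst case for the convergence of entropy. All these results
follow from a decomposition of the Bezoutian of a convolution into positive
semidefinite terms built from iterated contractions of zeros.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Shannon's problem asks whether the entropy of a normalized sum of independent,
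identically distributed random variables grows with each new summand. Artstein,
Ball, Barthe and Naor \cite{ABBN} proved that it does. Their theorem was
extended to general families of partial sums by Madiman and Barron \cite{MB}
and Madiman and Ghassemi \cite{MG}, and to free random variables by
Shlyakhtenko \cite{S}. The purpose of this paper is to solve the same problem
in finite free probability, where the role of a distribution is played by the
zeros of a polynomial.

Fix $n\ge2$ and let $\cH_n$ be the set of monic polynomials of degree $n$ which
are \emph{hyperbolic}, that is, have only real zeros. Put $D=d/dx$. Every monic
real polynomial of degree $n$ can be written as $P=\hat P(D)x^n$ for a unique
polynomial $\hat P$ of degree at most $n$, and $\hat P(0)=1$. The \emph{finite
free convolution} \cite{MSS} and its powers are given by
$$P\bp Q=\hat P(D)\hat Q(D)x^n,\qquad P^{\bp t}=\hat P(D)^tx^n,\quad t\in\bR,$$
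where $\hat P^t$ is a formal power series. By a theorem of Walsh \cite{W},
$\cH_n$ is closed under $\bp$. For instance, if $\varphi$ is in the
Laguerre-P\'olya class and $\varphi(0)=1$, then $\varphi(D)$ acts on $\cH_n$ as
convolution with the Appell polynomial $\varphi(D)x^n$.

Let $P\in\cH_n$ have zeros $x_1,\ldots,x_n$ and discriminant
$\Disc P=\prod_{i<j}(x_i-x_j)^2$. We define its \emph{variance},
\emph{entropy power} and \emph{Fisher information} by
\begin{gather*}
v(P)=\frac{1}{n^2(n-1)}\sum_{i<j}(x_i-x_j)^2=-(\log\hat P)''(0),\\
N(P)=\left(\frac{\Disc P}{1^12^2\cdots n^n}\right)^{1/\binom n2},\qquad
\Phi(P)=\frac1{n(n-1)}\sum_{i=1}^n\left(\frac{P''(x_i)}{P'(x_i)}\right)^2,
\end{gather*}
with $\Phi(P)=\infty$ if $P$ has a multiple zero. Up to factors depending only
on $n$ these are the quantities studied in \cite{GSS}, and the entropy of $P$
is $\frac12\log N(P)$ plus a constant. Our normalization is such that the
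Hermite polynomials $H_\tau=e^{-\tau D^2/2}x^n$, $\tau\ge0$, satisfy
$v=N=1/\Phi=\tau$ (see \cite[\S6.71]{Sz} for their discriminants). A translate
of some $H_\tau$ is said to be \emph{of Hermite type}.

If the zeros of $P^{\bp k}$ are centered and divided by $\sqrt k$ then they
converge to those of $H_{v(P)}$. This is the finite free central limit theorem
of Marcus \cite{M}. The $k$-th polynomial in this sequence has entropy power
$N(P^{\bp k})/k$, so Shannon's problem amounts to the monotonicity of this
quotient.

The closest earlier results are due to Garza-Vargas, Srivastava and Stier
\cite{GSS}. Settling conjectures of Shlyakhtenko and of Gribinski \cite{G},
they proved that
\begin{equation}\label{two}
\frac1{\Phi(P\bp Q)}\ge\frac1{\Phi(P)}+\frac1{\Phi(Q)},\qquad
N(P\bp Q)\ge N(P)+N(Q);
\end{equation}
see \cite{GSS,HH} for the cases of equality. They also proved that entropy is
monotone under differentiation, an operation that changes the degree. In a
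fixed degree, \eqref{two} compares the $k$-th and $l$-th steps of the central
limit theorem when $k$ divides $l$, but it does not compare the second step
with the third. To our knowledge the general case has remained open. It is
settled by our first main result. Given $P_1,\ldots,P_k\in\cH_n$ and
$S\subseteq[k]=\{1,\ldots,k\}$, we write $P_S$ for the convolution of the $P_i$
with $i\in S$.

\begin{theorem}\label{main1}
Let $P_1,\ldots,P_k\in\cH_n$. Let $\beta_S\ge0$ be numbers indexed by the
nonempty subsets of $[k]$ such that $\sum_{S\ni i}\beta_S\le1$ for each
$i\in[k]$. Then
$$\frac1{\Phi(P_{[k]})}\ge\sum_S\frac{\beta_S}{\Phi(P_S)}\quad\text{and}\quad
N(P_{[k]})\ge\sum_S\beta_SN(P_S).$$
In particular, for any $P\in\cH_n$ the sequence $N(P^{\bp k})/k$ is
nondecreasing and the sequence $k\Phi(P^{\bp k})$ is nonincreasing.
\end{theorem}

In free probability convolution powers exist for all real $t\ge1$ \cite{NS},
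and the normalized entropy is monotone in $t$ \cite{ST}. For polynomials,
Arizmendi and Perales \cite[\S6]{AP} showed that arbitrarily small powers stay
hyperbolic only in the Hermite case, and that $P^{\bp t}$ is hyperbolic once
$t$ exceeds a threshold depending on $P$. Our second result determines the
exponents that work for every $P$. Let $\bZ_+=\{0,1,2,\ldots\}$ and
$$\cW_n=\bZ_+\cup[n-2,\infty).$$
The same set occurs in the theorem of FitzGerald and Horn \cite{FH} on
entrywise powers of positive semidefinite matrices.

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(i)] Let $t\in\bR$. One has $P^{\bp t}\in\cH_n$ for all $P\in\cH_n$ if
and only if $t\in\cW_n$.
\item[(ii)] If $P\in\cH_n$ and $t,u\in\cW_n$ satisfy $0<t<u$ then
$$t\Phi(P^{\bp t})\ge u\Phi(P^{\bp u})\quad\text{and}\quad
\frac{N(P^{\bp t})}t\le\frac{N(P^{\bp u})}u.$$
The second inequality is strict unless $P$ is of Hermite type or both sides
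vanish.
\end{enumerate}
\end{theorem}

The third result bounds the entropy of a convolution from below in terms of the
variances alone. Unlike \eqref{two}, it can give a positive bound when all
summands have multiple zeros. We denote by $e_j$ the $j$-th elementary
symmetric function.

\begin{theorem}\label{main3}
If $P_1,\ldots,P_k\in\cH_n$ then
$$N(P_{[k]})^{\binom n2}\ge\prod_{j=1}^{n-1}j!\,
e_j\big(v(P_1),\ldots,v(P_k)\big).$$
If $P\in\cH_n$ and $t\ge n-2$ then
$$N(P^{\bp t})^{\binom n2}\ge v(P)^{\binom n2}\prod_{i=0}^{n-2}(t-i)^{n-1-i},$$
with equality whenever $P$ has a zero of multiplicity $n-1$.
\end{theorem}

Thus the minimum of $N(P^{\bp t})/t$ over all $P\in\cH_n$ with $v(P)=1$ is
known exactly. For fixed $n$ it equals $1-\frac{n-2}{3t}+O(t^{-2})$.

Our construction has a point of contact with the work of Borcea \cite{B}, who analyzed the action of
differential operators on $\cH_n$ by following a single \emph{contraction},
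which moves two zeros towards each other by the same amount. Under the name of
pinching, moves of this kind were later used in \cite{BB,MSS,LR} to obtain
majorization results and bounds for extreme zeros. We add up the tensor squares
of all infinitesimal contractions of $P$. The sum depends linearly on
$P(x)P(y)$, and each infinitesimal contraction is again a multiple of a
hyperbolic polynomial, so the construction may be iterated. This leads to an
analog of the Hoeffding decomposition \cite{H} (Proposition~\ref{dec}), the tool
behind the proof in \cite{MB}. Tensor squares and sums of squares were also
used by Kunisky, Spielman and Yu \cite{KSY}, in order to compare convolutions
in degrees $n$ and $2n$. Our proofs do not rely on \eqref{two}, nor on the
convexity theorem for hyperbolic polynomials from which it is derived in
\cite{GSS}.

\section{Theorem~\ref{main1} and the Bezoutian of a convolution}

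\subsection{A decomposition of the Bezoutian}

We first fix some notation.

\begin{notation}
For a univariate polynomial $f$ we write $f\otimes f$ for $f(x)f(y)$ or
$f(\xi)f(\eta)$. A real polynomial $F$ in two variables is called
\emph{positive}, written $F\succeq0$, if it is a finite sum of terms
$f\otimes f$ with $f$ real. Equivalently, its matrix of coefficients is
symmetric and positive semidefinite. We write $F\succeq G$ if $F-G\succeq0$.
Sums and products of positive polynomials are positive.

We use the same terms in the ring
$$\cR=\bR[\xi,\eta]/(\xi^n,\eta^n),$$
whose elements are identified with their $n\times n$ coefficient matrices,
indexed by $0,\ldots,n-1$. Products and inverses are always taken in the ring
and not as matrices. If $f(0)=1$ then $f\otimes f$ has the positive inverse
$f^{-1}\otimes f^{-1}$ in $\cR$.

On symmetric polynomials in $x,y$ we define the linear operators
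$$\cB=\frac1{x-y}(\pa_y-\pa_x),\qquad \cC_m=m\cB-\pa_x\pa_y.$$
Thus $\cB(P\otimes P)$ is the Bezoutian of $P$ and $P'$.
\end{notation}

\begin{definition}\label{defK}
For a monic real polynomial $P$ of degree $n$ let $K_P\in\cR$ be the matrix of
$n\cB(P\otimes P)$ in the basis $P',P'',\ldots,P^{(n)}$. In other words,
$$n\cB(P\otimes P)=K_P(\pa_x,\pa_y)\,P'\otimes P'.$$
Set $L_P=K_P-1$, so that
$\cC_n(P\otimes P)=L_P(\pa_x,\pa_y)\,P'\otimes P'$.
\end{definition}

All three theorems rest on the following result.

\begin{proposition}\label{dec}
Let $P_1,\ldots,P_k\in\cH_n$. There exist positive elements $W_T\in\cR$,
$T\subseteq[k]$, with $W_\emptyset=1$ and such that
\begin{enumerate}
\item[(i)] $K_{P_S}=\sum_{T\subseteq S}W_T$ for every $S\subseteq[k]$;
\item[(ii)] $W_T$ is divisible by $(\xi\eta)^{|T|}$, so that $W_T=0$ if
$|T|\ge n$;
\item[(iii)] $W_T\succeq\binom{n-1}{|T|}^{-1}\prod_{i\in T}\big((n-1)L_{P_i}\big)$
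if $|T|\le n-1$.
\end{enumerate}
\end{proposition}

The proof requires four lemmas. Let $P=\prod_{i=1}^m(x-x_i)$ be hyperbolic of
degree $m\ge2$, with $x_1\le\ldots\le x_m$, and put $\pi_i=P/(x-x_i)$. The
contraction of type $(i,j)$, $i<j$, replaces $x_i,x_j$ by
$x_i+\varepsilon,x_j-\varepsilon$. Its derivative at $\varepsilon=0$ is
$$\dot P_{ij}=\pi_j-\pi_i=(x_j-x_i)\frac{P}{(x-x_i)(x-x_j)},$$
which is a multiple of an element of $\cH_{m-2}$. Here $\cH_0=\{1\}$.

\begin{lemma}\label{contr}
With the above notation,
$$\cB(P\otimes P)=\sum_{i=1}^m\pi_i\otimes\pi_i,\qquad
\cC_m(P\otimes P)=\sum_{i<j}\dot P_{ij}\otimes\dot P_{ij}.$$
\end{lemma}

\begin{proof}
Since $P'=\sum\pi_i$, we have
$$P(x)P'(y)-P'(x)P(y)=\sum_i\pi_i(x)\pi_i(y)\big[(x-x_i)-(y-x_i)\big],$$
which gives the first formula. The second follows from the identity
$$m\sum_i\pi_i\otimes\pi_i-\Big(\sum_i\pi_i\Big)\otimes\Big(\sum_i\pi_i\Big)
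=\sum_{i<j}(\pi_j-\pi_i)\otimes(\pi_j-\pi_i).\qedhere$$
\end{proof}

Next we introduce a grading in which $\cB$ and $\cC_m$ are diagonal.

\begin{notation}
For $m\ge0$ and $F\in\bR[\xi,\eta]$ let
$$\Lambda_mF=F(\pa_x,\pa_y)\frac{(xy)^m}{m!^2}.$$
The map $\Lambda_m$ is the tensor square of $f\mapsto f(D)x^m/m!$. Its kernel
is the ideal $(\xi^{m+1},\eta^{m+1})$. If $F$ has degree at most $m$ in each
variable then $F\succeq0$ if and only if $\Lambda_mF\succeq0$.

A symmetric polynomial $F$ has a unique expansion $F=\sum_{a\ge0}F^{[a]}$ with
$F^{[a]}\in(\xi\eta)^a\,\bR[\xi+\eta]$, and
$(FG)^{[a]}=\sum_{b+c=a}F^{[b]}G^{[c]}$. For $l,a\in\bZ_+$ we set
$$\phi_l(a)=\prod_{j=0}^{l-1}\frac{a-j}{n-a-j}\ \text{ if }a\le n-l,\qquad
\phi_l(a)=0\ \text{ if }a>n-l,$$
and $\phi_l*F=\sum_a\phi_l(a)F^{[a]}$. Since $\phi_l(a)=0$ for $a<l$, the
polynomial $\phi_l*F$ is divisible by $(\xi\eta)^l$. If $F$ has total degree at
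most $2n$ then $\phi_0*F=F$.
\end{notation}

\begin{lemma}\label{diag}
Let $m\ge1$ and $F\in(\xi\eta)^a\,\bR[\xi+\eta]$. Then
$\pa_x\pa_y\Lambda_mF=\Lambda_{m-1}F$. If $a<m$ then
$\cB\Lambda_mF=(m-a)^{-1}\Lambda_{m-1}F$, while if $a\ge m$ then
$\cB\Lambda_mF=\Lambda_{m-1}F=0$.
\end{lemma}

\begin{proof}
The first assertion is clear, and so is the last, because $\Lambda_mF$ is
constant when $a\ge m$. Let $F=(\xi\eta)^af(\xi+\eta)$ and $r=m-a\ge1$. Then
$\Lambda_mF=f(\pa_x+\pa_y)(xy)^r/r!^2$. The operator $\pa_x+\pa_y$ annihilates
$x-y$ and therefore commutes with $\cB$. It remains to note that
$\cB(xy)^r=r(xy)^{r-1}$.
\end{proof}

Let $P=f(D)x^n$, where $f$ is a real polynomial of any degree with $f(0)=1$,
and let $A=f\otimes f$. Then $P\otimes P=n!^2\Lambda_nA$ and
$P'\otimes P'=n!^2\Lambda_{n-1}A$. Hence Definition~\ref{defK} and
Lemma~\ref{diag} give the following identities in $\cR$:
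\begin{equation}\label{KA}
K_PA=\sum_{a=0}^{n-1}\frac n{n-a}A^{[a]},\qquad L_PA=\phi_1*A.
\end{equation}
If $f=1+f_1\xi+f_2\xi^2+\cdots$ then the quadratic part of $A$ is
$f_2(\xi+\eta)^2+(f_1^2-2f_2)\xi\eta$, and $f_1^2-2f_2=v(P)$. Consequently
\begin{equation}\label{lead}
(n-1)L_P=\xi\eta\,\big(v(P)+\text{terms of positive degree}\big).
\end{equation}

\begin{lemma}\label{iter}
Let $P\in\cH_n$, $A=\hat P\otimes\hat P$ and $0\le 2l\le n$. There is a
positive polynomial $G$ divisible by $(\xi\eta)^l$ such that
$\phi_l*A-G\in(\xi^{n-l+1},\eta^{n-l+1})$.
\end{lemma}

\begin{proof}
Put $Y_l=\Lambda_{n-l}(\phi_l*A)$, so that $Y_0=P\otimes P/n!^2$. For $a<n-l$
one has
$$\left(\frac{n-2l}{n-l-a}-1\right)\phi_l(a)=\frac{a-l}{n-a-l}\,\phi_l(a)
=\phi_{l+1}(a).$$
Thus Lemma~\ref{diag} shows that $Y_{l+1}=\cC_{n-2l}Y_l$ whenever $2l+2\le n$.
By Lemma~\ref{contr} and induction, $Y_l$ is a nonnegative linear combination
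of terms $R\otimes R$ with $R\in\cH_{n-2l}$. In particular, $Y_l\succeq0$.

Let $G$ be obtained from $\phi_l*A$ by deleting the monomials that lie in
$(\xi^{n-l+1},\eta^{n-l+1})$. Then $G$ is divisible by $(\xi\eta)^l$ and
$\Lambda_{n-l}G=Y_l$, whence $G\succeq0$.
\end{proof}

The last lemma expands the weight in \eqref{KA} in terms of the $\phi_l$. For
$\ba,\bl\in\bZ_+^k$ we write $|\ba|=\sum a_i$ and
$\phi_\bl(\ba)=\prod_i\phi_{l_i}(a_i)$. We say that $\bl$ is \emph{balanced} if
$2l_i\le|\bl|+1$ for all $i$. The indicator vector $\one_T$ of any set
$T\subseteq[k]$ is balanced.

\begin{lemma}\label{scalar}
Let $\Omega=\{\ba\in\bZ_+^k:|\ba|\le n-1\}$. There exist numbers $c_\bl\ge0$,
indexed by the balanced vectors $\bl\in\Omega$, such that
\begin{equation}\label{expand}
\frac n{n-|\ba|}=\sum_\bl c_\bl\,\phi_\bl(\ba),\qquad \ba\in\Omega.
\end{equation}
Moreover, $c_{\one_T}=(n-1)^j/\binom{n-1}j$ if $|T|=j\le n-1$.
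\end{lemma}

\begin{proof}
All functions below are functions of $\ba\in\Omega$. Note that
$\phi_\bl(\ba)=0$ unless $a_i\ge l_i$ for all $i$. In particular,
$\phi_\bl=0$ if $|\bl|\ge n$. Let $\Gamma$ be the convex cone generated by the
$\phi_\bl$ with $\bl$ balanced, and put
$$d_i(\bl)=|\bl|-2l_i,\qquad U_\bl=\frac{\phi_\bl}{n-|\ba|},\qquad
V_{\bl,i}=(a_i-l_i)U_\bl.$$
We prove the following two claims by downward induction on $|\bl|$:
\begin{enumerate}
\item[(a)] if $\bl$ is balanced and $d_i(\bl)\ge0$ then $V_{\bl,i}\in\Gamma$;
\item[(b)] if $d_j(\bl)\ge0$ for all $j$ then $U_\bl\in\Gamma$.
\end{enumerate}
Both are trivial for $|\bl|\ge n$, so let $|\bl|\le n-1$.

Assume the hypothesis of (a) and let $\bl'$ be obtained from $\bl$ by adding
$1$ to $l_i$. Then
\begin{equation}\label{step}
(a_i-l_i)\phi_\bl(\ba)=(n-a_i-l_i)\phi_{\bl'}(\ba).
\end{equation}
Indeed, both sides vanish if $a_j<l_j$ for some $j\ne i$. Otherwise
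$a_i\le n-1-(|\bl|-l_i)\le n-1-l_i$, and \eqref{step} follows from the product
formulas for $\phi_{l_i}$ and $\phi_{l_i+1}$. Since
$$n-a_i-l_i=(n-|\ba|)+\sum_{j\ne i}(a_j-l_j)+d_i(\bl),$$
dividing \eqref{step} by $n-|\ba|$ gives
$$V_{\bl,i}=\phi_{\bl'}+\sum_{j\ne i}V_{\bl',j}+d_i(\bl)U_{\bl'}.$$
We have $d_i(\bl')=d_i(\bl)-1\ge-1$ and $d_j(\bl')=d_j(\bl)+1\ge0$ for
$j\ne i$. Thus $\bl'$ is balanced, and $V_{\bl',j}\in\Gamma$ for $j\ne i$ by
induction. The last term is zero if $d_i(\bl)=0$. If $d_i(\bl)\ge1$ then
$U_{\bl'}\in\Gamma$ by induction. This proves (a). Claim (b) now follows from
(a) and the identity
$$(n-|\bl|)U_\bl=\phi_\bl+\sum_iV_{\bl,i}.$$

Taking $\bl=0$ in (b) we get \eqref{expand}. For $\ba=\one_S$ with
$|S|\le n-1$ it reads
$$\frac n{n-|S|}=\sum_{T\subseteq S}c_{\one_T}(n-1)^{-|T|}.$$
By M\"obius inversion, if $|T|=j$ then $c_{\one_T}(n-1)^{-j}$ is the $j$-th
forward difference of $a\mapsto n/(n-a)$ at $0$. This difference equals
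$j!/\big((n-1)\cdots(n-j)\big)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dec}]
Let $A_i=\hat P_i\otimes\hat P_i$ and define
\begin{equation}\label{defW}
W_T=\sum_{\supp\bl=T}c_\bl\prod_{i\in T}A_i^{-1}\,(\phi_{l_i}*A_i)\in\cR,
\end{equation}
where $\bl$ runs over the balanced vectors in $\Omega$ with support $T$.
Clearly, $W_\emptyset=1$ and (ii) holds.

To prove (i) we apply \eqref{KA} with $A=\prod_{i\in S}A_i$ and then use
\eqref{expand}. With $\ba$ and $\bl$ restricted to vectors supported in $S$, we
obtain
$$K_{P_S}A=\sum_{\ba\in\Omega}\frac n{n-|\ba|}\prod_{i\in S}A_i^{[a_i]}
=\sum_\bl c_\bl\sum_{\ba\in\Omega}\prod_{i\in S}\phi_{l_i}(a_i)A_i^{[a_i]}.$$
The restriction $|\ba|\le n-1$ may be dropped from the inner sum because
$(\xi\eta)^n=0$ in $\cR$. That sum is therefore
$\prod_{i\in S}(\phi_{l_i}*A_i)$. Since $\phi_0*A_i=A_i$, division by $A$
yields (i).

It remains to show that each term in \eqref{defW} is positive. This will give
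$W_T\succeq0$, and also (iii) if we keep only the term $\bl=\one_T$ and use
\eqref{KA}. Let $\bl\in\Omega$ be balanced with support $T$. Then
$2l_i\le|\bl|+1\le n$, so Lemma~\ref{iter} associates a positive polynomial
$G_i$ to $\phi_{l_i}*A_i$. Replace the factors of
$\prod_{i\in T}(\phi_{l_i}*A_i)$ by the $G_i$ one at a time. The change caused
by the $i$-th replacement lies in
$$(\xi\eta)^{|\bl|-l_i}\,(\xi^{n-l_i+1},\eta^{n-l_i+1}).$$
This ideal is contained in $(\xi^n,\eta^n)$ because $\bl$ is balanced. Hence
the term in question equals $c_\bl\prod_{i\in T}A_i^{-1}G_i$ in $\cR$, and this
is positive.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

We now express hyperbolicity, entropy power and Fisher information in terms of
$K_P$. The first two parts of the next lemma are classical facts about
Bezoutians, the first being Hermite's criterion.

\begin{lemma}\label{read}
Let $P$ be a monic real polynomial of degree $n$.
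\begin{enumerate}
\item[(i)] $P\in\cH_n$ if and only if $K_P\succeq0$.
\item[(ii)] If $P\in\cH_n$ then
$N(P)^{\binom n2}=\det K_P\cdot\prod_{j=1}^{n-1}j!\binom{n-1}j$.
\item[(iii)] If $P\in\cH_n$ and $c\ge0$ then $(n-1)L_P\succeq c\,\xi\eta$ if
and only if $c\le1/\Phi(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $K_P$ is congruent to the coefficient matrix of
$nB$, where $B=\cB(P\otimes P)$. If $P\in\cH_n$ then $B\succeq0$ by
Lemma~\ref{contr}. Conversely, if $B\succeq0$, $\Im z>0$ and $P(z)\ne0$ then
$$0\le B(z,\bar z)=-\frac{|P(z)|^2}{\Im z}\,\Im\frac{P'(z)}{P(z)}.$$
So $P'/P$ has no pole in the upper half-plane, and $P\in\cH_n$.

(ii) By continuity we may assume that the zeros are simple. Let $M$ be the
matrix whose rows are the coefficient vectors of the $\pi_i$. Its product with
the Vandermonde matrix of the zeros is diagonal with entries $P'(x_i)$, so
$(\det M)^2=\Disc P$. The coefficient matrix of $B$ is $M^{\top}M$, and
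$P^{(j+1)}$ has leading coefficient $n\,j!\binom{n-1}j$. Therefore
$$n^n\Disc P=n^{2n}\rho^2\det K_P,\quad\text{where }
\rho=\prod_{j=1}^{n-1}j!\binom{n-1}j=\prod_{i=1}^{n-1}i^i.$$
Since $N(P)^{\binom n2}=\Disc P/(n^n\rho)$, the formula follows.

(iii) Let $\Pi$ be the orthogonal projection of $\bR^n$ onto the hyperplane of
vectors with sum zero. By Lemma~\ref{contr},
\begin{equation}\label{proj}
L_P(\pa_x,\pa_y)\,P'\otimes P'=n\sum_{i,j}\Pi_{ij}\,\pi_i(x)\pi_j(y).
\end{equation}
Hence the condition in (iii) means that
\begin{equation}\label{fish}
n(n-1)\sum_{i,j}\Pi_{ij}\,\pi_i(x)\pi_j(y)\succeq c\,P''\otimes P''.
\end{equation}
If the zeros are simple then the $\pi_i$ form a basis and $P''=\sum s_i\pi_i$,
where
$$s_i=\frac{P''(x_i)}{P'(x_i)}=\sum_{j\ne i}\frac2{x_i-x_j}.$$
As $\sum s_i=0$, \eqref{fish} holds if and only if $c\sum s_i^2\le n(n-1)$. If
$z$ is a zero of multiplicity $m\ge2$ then every $\pi_i$ vanishes at $z$ to
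order at least $m-1$. Applying $\pa_x^{m-2}\pa_y^{m-2}$ to \eqref{fish} at
$x=y=z$ we get $0\ge cP^{(m)}(z)^2$. In this case \eqref{fish} holds exactly
for $c=0$.
\end{proof}

\begin{remark}\label{mono}
The determinant is monotone on positive semidefinite matrices. So
Proposition~\ref{dec} and Lemma~\ref{read} already contain Walsh's theorem and
Gribinski's inequality $N(P\bp Q)\ge N(P)$ for $P,Q\in\cH_n$.
\end{remark}

As usual, one passes from Fisher information to entropy along the heat flow
(cf.~\cite{ABBN,MB}). The next lemma is known \cite{GSS}, and we include its
short proof.

\begin{lemma}\label{heat}
If $P\in\cH_n$ and $\tau>0$ then $P\bp H_\tau$ has simple zeros and
$$\frac d{d\tau}\log N(P\bp H_\tau)=\Phi(P\bp H_\tau).$$
Moreover, $N(P\bp H_\tau)/\tau\to1$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Let $Q=P\bp H_\tau$. By Remark~\ref{mono}, $N(Q)\ge\tau>0$. Since
$\pa_\tau Q=-Q''/2$, the zeros of $Q$ move with velocities $s_i/2$, where
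$s_i=Q''(x_i)/Q'(x_i)=\pa\log\Disc Q/\pa x_i$. Thus
$\pa_\tau\log\Disc Q=\frac12\sum s_i^2=\binom n2\Phi(Q)$. Finally,
$\tau^{-n/2}Q(\sqrt\tau\,x)=\hat P(D/\sqrt\tau)H_1$ has entropy power
$N(Q)/\tau$ and tends to $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
For nonempty $T$ one has $\sum_{S\supseteq T}\beta_S\le1$. Hence
Proposition~\ref{dec} and Lemma~\ref{read} (iii) give
$$L_{P_{[k]}}=\sum_{T\ne\emptyset}W_T\succeq\sum_S\beta_SL_{P_S}
\succeq\frac{\xi\eta}{n-1}\sum_S\frac{\beta_S}{\Phi(P_S)}.$$
Another application of Lemma~\ref{read} (iii) proves the inequality for $\Phi$.

Next we claim that if $\lambda_S\in(0,1]$ and $\sum\beta_S\lambda_S\le1$ then
\begin{equation}\label{noise}
\frac1{\Phi(P_{[k]}\bp H_\tau)}\ge
\sum_S\frac{\beta_S}{\Phi(P_S\bp H_{\lambda_S\tau})},\qquad\tau>0.
\end{equation}
The right-hand side is continuous in the $\lambda_S$. Approximating them from
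below we may assume that $\lambda_S=m_S/m$ with positive integers $m_S\le m$.
Adjoin $m$ new summands, each equal to $H_{\tau/m}$. For each $S$ and each set
$U$ of $m_S$ new indices, give $S\cup U$ the weight $\beta_S/\binom m{m_S}$.
The total weight of the sets containing an old index is unchanged, and for a
new index it is $\sum\beta_S\lambda_S\le1$. The inequality for $\Phi$, applied
to this family, is \eqref{noise}.

To prove the inequality for $N$ we discard all sets with $\beta_SN(P_S)=0$, and
we may assume that $\sigma=\sum\beta_SN(P_S)>0$. If $N(P_S)>\sigma$ for some
$S$ then Remark~\ref{mono} finishes the proof. Otherwise put
$\lambda_S=N(P_S)/\sigma\in(0,1]$ and $q_S=\beta_S\lambda_S$, so that
$\sum q_S=1$. By \eqref{noise} and the inequality between the harmonic and
arithmetic means,
$$\Phi(P_{[k]}\bp H_\tau)\le
\left(\sum_S\frac{q_S}{\lambda_S\Phi(P_S\bp H_{\lambda_S\tau})}\right)^{-1}
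\le\sum_Sq_S\lambda_S\Phi(P_S\bp H_{\lambda_S\tau}).$$
By Lemma~\ref{heat} the function
$$\log N(P_{[k]}\bp H_\tau)-\sum_Sq_S\log
\frac{N(P_S\bp H_{\lambda_S\tau})}{\lambda_S}$$
is therefore nonincreasing on $(0,\infty)$ and tends to $0$ at infinity. So it
is nonnegative, and letting $\tau\to0$ we get $N(P_{[k]})\ge\sigma$.

For the last assertion take $k+1$ copies of $P$ and give the weight $1/k$ to
each subset of cardinality $k$.
\end{proof}

\section{Theorem~\ref{main2} and an application}

\subsection{Proof of Theorem~\ref{main2}}

For equal summands the decomposition extends to real exponents.

\begin{proposition}\label{newton}
Let $P\in\cH_n$. There exist positive elements
$W_0=1,W_1,\ldots,W_{n-1}$ of $\cR$ such that
\begin{equation}\label{binom}
K_{P^{\bp t}}=\sum_{j=0}^{n-1}\binom tjW_j,\qquad t\in\bR.
\end{equation}
Each $W_j$ is divisible by $(\xi\eta)^j$ and satisfies
$W_j\succeq\binom{n-1}j^{-1}\big((n-1)L_P\big)^j$.
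\end{proposition}

\begin{proof}
Apply Proposition~\ref{dec} to $k$ copies of $P$. By M\"obius inversion, if
$|T|=j$ then $W_T$ equals
$$W_j:=\sum_{i=0}^j(-1)^{j-i}\binom jiK_{P^{\bp i}},$$
which does not depend on $T$ or $k$. This proves everything for $t\in\bZ_+$.
The Maclaurin coefficients of $\hat P^t$ are polynomials in $t$. By \eqref{KA}
so are the entries of $K_{P^{\bp t}}$, since $A^{-1}=\sum_{r<2n}(1-A)^r$ in
$\cR$. Hence \eqref{binom} holds for all real $t$.
\end{proof}

One case can be computed completely. Let
$$E=(1-D)x^n=x^{n-1}(x-n),\qquad v(E)=1.$$
Its powers are Laguerre polynomials. Here $A=1-(\xi+\eta)+\xi\eta$, so
$\phi_l*A=0$ for $l\ge2$ and only the term $\bl=\one_T$ survives in
\eqref{defW}. By \eqref{KA}, $(n-1)L_E=g\otimes g$ with $g=\xi/(1-\xi)$. Thus
\begin{equation}\label{lag}
K_{E^{\bp t}}=\sum_{j=0}^{n-1}\binom tj\binom{n-1}j^{-1}g^j\otimes g^j.
\end{equation}

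For $P\in\cH_n$ and $t>0$ we put
\begin{equation}\label{Mt}
M_t=\frac{n-1}tL_{P^{\bp t}}=(n-1)\sum_{j=1}^{n-1}\frac1j\binom{t-1}{j-1}W_j.
\end{equation}

\begin{lemma}\label{loew}
If $t,u\in\cW_n$ and $0<t<u$ then $M_u\succeq M_t$. If moreover $n\ge3$ and $P$
has simple zeros then
$M_u-M_t\succeq\varepsilon\sum_{j=2}^{n-1}(\xi\eta)^j$ for some
$\varepsilon>0$.
\end{lemma}

\begin{proof}
The coefficient of $W_1$ in \eqref{Mt} is constant. For $2\le j\le n-1$ the
function $\binom{t-1}{j-1}$ vanishes at $t=1,\ldots,j-1$ and increases on
$[j-1,\infty)$. All points of $\cW_n$ below $j-1$ are integers, so this
function is nondecreasing on $\cW_n\setminus\{0\}$. Hence $M_u\succeq M_t$, and
for $n\ge3$ we even have $M_u-M_t\succeq\frac12(n-1)(u-t)W_2$.

If $P$ has simple zeros then $K_P=1+L_P$ is positive definite by
Lemma~\ref{read}. The row and column of $L_P$ with index $0$ vanish, so
$L_P\succeq Z:=\delta\sum_{j=1}^{n-1}(\xi\eta)^j$ for some $\delta>0$. Then
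$L_P^2-Z^2=(L_P-Z)(L_P+Z)\succeq0$ and
$Z^2\succeq\delta^2\sum_{j=2}^{n-1}(\xi\eta)^j$. By Proposition~\ref{newton},
$W_2$ dominates a positive multiple of $L_P^2$, and the result follows.
\end{proof}

We also need the known case of equality in the finite free Cram\'er-Rao
inequality.

\begin{lemma}\label{cr}
If $Q\in\cH_n$ has simple zeros and $v(Q)\Phi(Q)=1$ then $Q$ is of Hermite
type.
\end{lemma}

\begin{proof}
Translate $Q$ so that its zeros $x_i$ have sum zero. Let $v=v(Q)$ and
$s_i=Q''(x_i)/Q'(x_i)$. Then
$$\sum x_i^2=n(n-1)v,\qquad\sum s_i^2=n(n-1)/v,\qquad\sum s_ix_i=n(n-1),$$
so $\sum(vs_i-x_i)^2=0$. Hence $vQ''-xQ'+nQ$, which has degree less than $n$,
vanishes at every $x_i$ and is identically zero. The only monic solution of
degree $n$ of this differential equation is $H_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(i) If $t\in\cW_n$ then $\binom tj\ge0$ for $0\le j\le n-1$. So
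$P^{\bp t}\in\cH_n$ by \eqref{binom} and Lemma~\ref{read} (i). If
$t\notin\cW_n$ then $\binom tj<0$ for some $j\le n-1$, namely $j=1$ if $t<0$
and $j=\lfloor t\rfloor+2$ otherwise. Since $1,g,\ldots,g^{n-1}$ are linearly
independent modulo $\xi^n$, \eqref{lag} shows that $K_{E^{\bp t}}$ is not
positive. Thus $E^{\bp t}\notin\cH_n$.

(ii) By Lemma~\ref{read} (iii), $1/\big(t\Phi(P^{\bp t})\big)$ is the largest
$c$ with $M_t\succeq c\,\xi\eta$. Equivalently,
\begin{equation}\label{minz}
\frac1{t\Phi(P^{\bp t})}
=\min\big\{z^{\top}M_tz:\ z=(z_0,\ldots,z_{n-1})\in\bR^n,\ z_1=1\big\}.
\end{equation}
The inequality for $\Phi$ now follows from Lemma~\ref{loew}.

We claim that it is strict if $P$ has simple zeros and is not of Hermite type.
In this case $n\ge3$, since every element of $\cH_2$ is of Hermite type.
Suppose that equality holds and let $z$ be a minimizer in \eqref{minz} for the
exponent $u$. Then $z^{\top}(M_u-M_t)z\le0$, so $z_2=\cdots=z_{n-1}=0$ by
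Lemma~\ref{loew}. By \eqref{lead} the minimum is therefore
$v(P^{\bp u})/u>0$. Thus $P^{\bp u}$ has simple zeros and
$v(P^{\bp u})\Phi(P^{\bp u})=1$. By Lemma~\ref{cr}, $u\log\hat P$ agrees with a
quadratic polynomial modulo $\xi^{n+1}$. Hence $P$ is of Hermite type, a
contradiction.

Now let $P\in\cH_n$ be arbitrary. Since
$(P\bp H_\tau)^{\bp t}=P^{\bp t}\bp H_{t\tau}$, Lemma~\ref{heat} shows that
$$r(\tau)=\frac{N\big((P\bp H_\tau)^{\bp u}\big)/u}
{N\big((P\bp H_\tau)^{\bp t}\big)/t},\qquad\tau>0,$$
tends to $1$ at infinity and satisfies
$$(\log r)'(\tau)=u\Phi\big((P\bp H_\tau)^{\bp u}\big)
-t\Phi\big((P\bp H_\tau)^{\bp t}\big)\le0.$$
So $r(\tau)\ge r(1)\ge1$ for $\tau\le1$, and letting $\tau\to0$ we obtain
$$\frac{N(P^{\bp u})}u\ge r(1)\,\frac{N(P^{\bp t})}t.$$
If $P$ is not of Hermite type then neither is $P\bp H_\tau$. The latter has
simple zeros, so $r$ is strictly decreasing by the claim and $r(1)>1$. This
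proves the assertion about strict inequality.
\end{proof}

\subsection{The velocity of zeros under convolution}

Lemma~\ref{loew} is an inequality between matrices and so it says more than
Theorem~\ref{main2}. Infinitesimal contractions span the hyperplane of
velocities with sum zero, and the lemma determines by how much a convolution
power damps such velocities. The answer is the analog of the formula for the
maximal correlation between partial sums, due to Dembo, Kagan and Shepp
\cite{DKS} in the classical case and to Dadoun and Youssef \cite{DY} in the
free case.

\begin{corollary}\label{maxcor}
Let $P\in\cH_n$ and $t,u\in\cW_n$ with $0<t<u$. Assume that $Q=P^{\bp t}$ has
simple zeros. Let $J$ be the Jacobian matrix at $Q$ of the map that takes the
zeros of a monic polynomial to the zeros of its image under the fixed operator
$\hat P(D)^{u-t}$. Then the Euclidean operator norm of $J$ on the hyperplane of
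vectors with sum zero equals $\sqrt{t/u}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main2} the image $R=P^{\bp u}$ of $Q$ has simple real zeros, so
$J$ is well defined. Let $\pi_j$ and $\tilde\pi_i$ be the quotients of $Q$ and
$R$ by their linear factors. Differentiating with respect to the $j$-th zero of
$Q$ we get
$$\hat P(D)^{u-t}\pi_j=\sum_iJ_{ij}\tilde\pi_i.$$
Comparison of leading coefficients shows that the columns of $J$ have sum $1$,
so $J\Pi=\Pi J\Pi$. Apply $\hat P(\pa_x)^{u-t}\hat P(\pa_y)^{u-t}$ to
\eqref{proj} for $Q$. This gives
$$L_Q(\pa_x,\pa_y)\,R'\otimes R'
=n\sum_{i,j}(J\Pi J^{\top})_{ij}\,\tilde\pi_i(x)\tilde\pi_j(y).$$
Comparing with \eqref{proj} for $R$ we see that $\|J\Pi\|^2\le c$ if and only
if $cL_R\succeq L_Q$. This holds for $c=t/u$ by Lemma~\ref{loew}, and fails for
smaller $c$ by \eqref{lead}.
\end{proof}

\section{Theorem~\ref{main3} and related problems}

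\subsection{Proof of Theorem~\ref{main3}}

The divisibility statement in Proposition~\ref{dec} makes the decomposition
triangular, and this yields a bound for the determinant.

\begin{lemma}\label{tri}
Let $F_0,\ldots,F_{n-1}\in\cR$ be positive. Suppose that $F_j$ is divisible by
$(\xi\eta)^j$ and let $\gamma_j$ be the coefficient of $(\xi\eta)^j$ in $F_j$.
Then $\det\sum_jF_j\ge\prod_j\gamma_j$.
\end{lemma}

\begin{proof}
We may assume that all $\gamma_j$ are positive. Let $f_j$ be the coefficient of
$\eta^j$ in $F_j/\gamma_j$, so that $f_j=\xi^j+\text{higher powers}$. The
Cauchy-Schwarz inequality for the semidefinite form $F_j$ gives
$F_j\succeq\gamma_jf_j\otimes f_j$. Hence
$$\det\sum_jF_j\ge\det\sum_j\gamma_jf_j\otimes f_j=\prod_j\gamma_j,$$
since the coefficients of the $f_j$ form a unitriangular matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Apply Lemma~\ref{tri} to $F_j=\sum_{|T|=j}W_T$, whose sum is $K_{P_{[k]}}$. By
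Proposition~\ref{dec} (iii) and \eqref{lead},
$$\gamma_j\ge\binom{n-1}j^{-1}e_j\big(v(P_1),\ldots,v(P_k)\big).$$
The first inequality follows from Lemma~\ref{read} (ii).

For $t\ge n-2$ take instead $F_j=\binom tjW_j$ from Proposition~\ref{newton}.
Then $\gamma_j\ge\binom tj\binom{n-1}j^{-1}v(P)^j$, and so
$$N(P^{\bp t})^{\binom n2}\ge\prod_{j=1}^{n-1}j!\binom tjv(P)^j
=v(P)^{\binom n2}\prod_{i=0}^{n-2}(t-i)^{n-1-i}.$$
By \eqref{lag}, equality holds for $P=E$. Any $P\in\cH_n$ with a zero of
multiplicity $n-1$ has the form $e^{bD}(1-aD)x^n$ with $a,b\in\bR$, $a\ne0$.
The zeros of $P^{\bp t}$ are then obtained from those of $E^{\bp t}$ by
multiplication by $a$ and a translation, while $v(P)=a^2$. Thus equality holds
for $P$ as well.
\end{proof}

\subsection{Open problems}

Theorem~\ref{main3} says that Laguerre polynomials give the slowest convergence
of entropy in the central limit theorem. We do not know whether the same is
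true for Fisher information. From \eqref{lag}, Lemma~\ref{read} (iii) and the
expansion $\xi=g-g^2+g^3-\cdots$ one finds that for $t>n-2$
$$\Phi(E^{\bp t})=\frac1{n-1}\sum_{j=1}^{n-1}\binom{n-1}j\binom tj^{-1}
=\frac1{t-n+2}.$$

\begin{problem}
Is it true that $1/\Phi(P^{\bp t})\ge(t-n+2)\,v(P)$ for all $P\in\cH_n$ and
$t\ge n-2$?
\end{problem}

Our treatment of real exponents uses the fact that $P^{\bp t}$ depends
polynomially on $t$. This fails for the multiplicative convolution, also known
as the Schur-Szeg\H{o} composition.

\begin{problem}
Find all $t>0$ such that $\sum_{j=0}^n\binom nja_j^tx^j$ is hyperbolic whenever
$a_0,\ldots,a_n>0$ and $\sum_{j=0}^n\binom nja_jx^j$ is hyperbolic.
\end{problem}

\end{document}
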